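\documentclass{elsarticle}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\hh}{\mathbb H}
\newcommand{\bi}{\mathbf i}
\newcommand{\FFF}{\mathscr F}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Strong Convergence Rate of Finite Differences for Stochastic Cubic Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cui, Hong and Liu that central differences for the focusing or defocusing stochastic cubic Schr\"odinger equation on an interval converge with strong order two. The proof consists of two scalar It\^o inequalities for the exact solution and one pathwise Gronwall argument. It needs no modified energy, no induction on the Sobolev index and no estimate of the numerical solution other than charge conservation. Four derivatives of the data suffice in place of five. The original statement needs one correction: the spatial derivative of the noise must vanish at the boundary. The original proof uses this implicitly, and we prove that without it no order above $5/4$ holds, even for analytic data.
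\end{abstract}

\begin{keyword}
stochastic cubic Schr\"odinger equation \sep strong convergence rate \sep central difference scheme \sep inverse inequality \sep order reduction
\MSC[2010] 60H35 \sep 60H15 \sep 65M06
\end{keyword}

\end{frontmatter}

\section{Introduction and main idea}

Strong error bounds for stochastic partial differential equations usually rest on Gronwall's inequality. For Lipschitz or monotone coefficients the Gronwall factor is deterministic. For a cubic Schr\"odinger nonlinearity it is the exponential of a random norm, and truncating the nonlinearity gives rates that hold only in probability or along paths (see e.g. \cite{CHP16,BD06}). A rate in $L^p(\Omega)$ requires moments of this exponential, for which a general criterion is available in \cite{CHJ13}.

We consider the equation $\bi du+(\Delta u+\lambda|u|^2u)dt=u\circ dW$ on $(0,T]\times(0,1)$, with $\lambda=\pm1$, homogeneous Dirichlet conditions and an $\FFF_0$-measurable initial datum $u_0$. The noise is $W=\sum_k g_k\beta_k$, where the functions $g_k=Q^{1/2}e_k$ are real and the $\beta_k$ are independent Brownian motions on a stochastic basis $(\Omega,\FFF,\FFF_t,\pp)$. With $F_Q=\sum_kg_k^2$, the It\^o form is
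\begin{align}\label{nls}
du=\big(\bi\Delta u+B(u)\big)dt-\bi\sum_kg_ku\,d\beta_k,
\qquad B(u):=\bi\lambda|u|^2u-\tfrac12F_Qu.
\end{align}
On the grid $x_l=lh$, $h=1/(N+1)$, the central difference scheme is
\begin{align}\label{scheme}
du^h=\big(\bi\Delta_hu^h+B(u^h)\big)dt-\bi\sum_kg_ku^h\,d\beta_k
\quad\text{at }x_1,\dots,x_N.
\end{align}
Here $\Delta_hf(x)=h^{-2}(f(x+h)-2f(x)+f(x-h))$, the grid function $u^h$ vanishes at $x_0$ and $x_{N+1}$, and $u^h(0)$ is the restriction of $u_0$ to the grid.

The main theorem of Cui, Hong and Liu \cite[Theorem 4.1, Corollary 4.1 and Theorem 4.2]{CHL17} states that \eqref{scheme} has strong order two when the datum and the noise have five derivatives. Their proof bounds high Sobolev norms by induction, using a modified energy at each level, and establishes exponential integrability for both $u$ and $u^h$. The analysis of splitting schemes in \cite{CHLZ19} keeps both ingredients. The approach of \cite{Cui21} works with tail estimates for the exact and numerical solutions, and in one dimension it takes its regularity from the same modified energy.

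We prove the order two estimate (Theorem \ref{main}) by a shorter route. We assume that
\begin{gather}
\sum_k\|g_k\|_{H^4(0,1)}^2<\infty,\label{reg}\\
g_k'(0)=g_k'(1)=0\quad\text{for all }k,\label{bc}\\
\ee\big[e^{U(u_0)}\big]+\ee\big[e^{\|u_0\|_{L^2}^6/2}\big]<\infty,\label{ini}
\end{gather}
where $U(f)=\frac12\|f'\|_{L^2}^2-\frac\lambda4\|f\|_{L^4}^4$ is the energy. Conditions \eqref{reg} and \eqref{ini} are weaker than their counterparts in \cite{CHL17}.

Condition \eqref{bc} is not stated in \cite{CHL17}, but it is used there. That paper treats the space
\[
\hh^5=\{f\in H^5(0,1):\ f=f''=f''''=0\text{ at }0\text{ and }1\}
\]
as an algebra, so that multiplication by $g_k$ preserves it. For $f\in\hh^5$, however, $(g_kf)''=2g_k'f'$ at the endpoints, so this property forces \eqref{bc}. The condition cannot be avoided by another proof: Theorem \ref{lower} shows that the order two estimate is false whenever \eqref{bc} fails, for instance when $u_0=\sin\pi x$ and $W=\beta_1\sin\pi x$. Our proof therefore covers every noise for which the statement of \cite{CHL17} is true. The same boundary term is known to reduce the order of time splitting for deterministic Schr\"odinger equations with a potential \cite{BHV26}.

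\subsection{Notations and analytic tools}

\begin{enumerate}
\item
We write $\<f,g\>=\Re\int_0^1\bar fg\,dx$, $\|f\|^2=\<f,f\>$ and $\|f\|_\infty=\sup|f|$. On the grid, $\<f,g\>_h=h\sum_{l=1}^N\Re[\bar f(x_l)g(x_l)]$ and $\|f\|_h^2=\<f,f\>_h$, so that
\begin{align}\label{inv}
\|f\|_h\le\max_{1\le l\le N}|f(x_l)|\le h^{-1/2}\|f\|_h.
\end{align}
The operator $\Delta_h$ is symmetric on grid functions that vanish at $x_0$ and $x_{N+1}$. The letters $c$ and $C$ denote positive deterministic constants that do not depend on $h$.

\item
Let $\phi_n=\sqrt2\sin n\pi x$, $\mu_n=n^2\pi^2$ and $f_n=\int_0^1f\phi_n\,dx$. The space $\hh^s$ has the norm $(\sum_n\mu_n^s|f_n|^2)^{1/2}$, and $S(t)=e^{\bi t\Delta}$ is unitary on it. Odd extension identifies $\hh^s$ with the odd functions in $H^s(\mathbb R/2\mathbb Z)$. With equivalent norms \cite{Gri67},
\begin{gather*}
\hh^s=H^s(0,1)\cap H^1_0(0,1)\quad\text{for }1\le s<5/2,\\
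\hh^4=\{f\in H^4(0,1):\ f=f''=0\text{ at }0\text{ and }1\}.
\end{gather*}
Moreover $\|f\|_{\hh^4}=\|f''''\|$.

\item
Integrating $(|f|^2)'$ from both endpoints gives
\begin{align}\label{gn}
\|f\|_\infty^2\le\|f\|\,\|f'\|,\qquad f\in\hh^1.
\end{align}
For $s\ge1$ the space $H^s$ is an algebra, on the interval and on the circle. Hence $f\mapsto|f|^2f$, which preserves oddness, maps $\hh^s$ into itself and is Lipschitz on bounded sets. Moser's inequality $\|fg\|_{H^4}\le C(\|f\|_\infty\|g\|_{H^4}+\|g\|_\infty\|f\|_{H^4})$ \cite[Chapter 13, Proposition 3.7]{Tay11}, applied twice, gives
\begin{align}\label{moser}
\big\||f|^2f\big\|_{\hh^4}\le C\|f\|_\infty^2\|f\|_{\hh^4}.
\end{align}

\item
A real random variable $\xi$ is \emph{sub-Gaussian} if $\ee[e^{a\xi^2}]<\infty$ for some $a>0$. Sums of such variables are sub-Gaussian. If $M$ is a continuous local martingale with $M_0=0$ and quadratic variation $[M]_T\le C$, then \cite[Chapter IV, (3.16)]{RY99}
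\begin{align}\label{bern}
\pp\Big(\sup_{t\le T}|M_t|\ge x\Big)\le2e^{-x^2/(2C)},\qquad x>0.
\end{align}
In particular $\sup_{t\le T}|M_t|$ is sub-Gaussian.
\end{enumerate}

\subsection{Main idea}

Put $A=\sup_t\|u(t)\|_\infty$. The proof has three steps.

First, given the initial charge, the \emph{square root} of the energy has bounded drift and bounded quadratic variation. By \eqref{bern} and \eqref{gn}, $e^{A^2}$ has moments of every order.

Second, by \eqref{moser}, the \emph{logarithm} of the $\hh^4$-norm has drift at most $C(1+A^2)$ and bounded quadratic variation. The first step therefore gives the required regularity at once. In \cite{CHL17} regularity is proved before exponential integrability, and reversing this order is what removes the modified energies.

Third, the error satisfies a differential inequality with no martingale term. As long as the error is below $h^{1/2}$, \eqref{inv} gives $|u^h|\le A+1$, and Gronwall's inequality bounds the error by $Kh^2$, where $K$ depends only on $u$. The error can reach $h^{1/2}$ only if $K^{4/3}h^2\ge1$. In that case charge conservation already bounds it by $2A\le2AK^{4/3}h^2$. No energy estimate for $u^h$ is needed.

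The ingredients have precedents. The error identity and the use of Gronwall's inequality before taking expectations are from \cite{CHL17}. Gaussian tails for the $H^1$-norm appear in \cite{CHLZ19,Cui21}, where they are derived from the criterion of \cite{CHJ13}. Propagating regularity through the $L^\infty$-norm is classical \cite{BG80}, and logarithmic functionals or Moser's inequality are used for stochastic Schr\"odinger equations in \cite{Cui21,BFMZ24}. Controlling a numerical solution by an inverse inequality is standard for deterministic equations (see e.g. \cite{ADK91}), as is the separate treatment of an exceptional event for stochastic ones (see e.g. \cite{HMS02,Cui21}).

Section \ref{sec-reg} contains the first two steps and Section \ref{sec-rate} the third, which completes the proof. Section \ref{sec-nec} shows that \eqref{bc} is necessary and is not used in the earlier sections.

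\section{Well-posedness, exponential integrability and regularity}\label{sec-reg}

\subsection{Local solutions and charge conservation}\label{sec-loc}

Assume \eqref{reg}. The description of $\hh^s$ above and the identity $(g_kf)''=2g_k'f'$ at the endpoints, valid for $f\in\hh^4$, show that
\begin{align}\label{mult}
\|g_kf\|_{\hh^s}\le C\|g_k\|_{H^4}\|f\|_{\hh^s}
\end{align}
for $1\le s<5/2$, and also for $s=4$ if \eqref{bc} holds. Since $F_Qf=\sum_kg_k(g_kf)$, multiplication by $F_Q$ is bounded on the same spaces.

For these $s$, the drift $B$ is Lipschitz on bounded subsets of $\hh^s$, and the diffusion coefficient is a bounded linear map into the Hilbert--Schmidt operators. The existence and uniqueness theorem for Lipschitz coefficients \cite[Theorem 7.2]{DZ14}, applied after truncating $B$, then gives the following. If $u_0\in\hh^s$ a.s., the equation
\begin{align}\label{mild}
u(t)=S(t)u_0+\int_0^tS(t-r)B(u)\,dr-\bi\sum_k\int_0^tS(t-r)(g_ku)\,d\beta_k
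\end{align}
has a unique maximal adapted solution with continuous paths in $\hh^s$. Its lifetime $\zeta_s$ is positive, and $\sup_{t<\zeta_s}\|u(t)\|_{\hh^s}=\infty$ on $\{\zeta_s<\infty\}$. By uniqueness in $\hh^1$, the solutions for different $s$ agree wherever both are defined.

In the rest of this section we assume \eqref{reg}--\eqref{ini} and $u_0\in\hh^4$ a.s., and we put $J=[0,T]\cap[0,\zeta_4)$. On $J$, the process $S(-t)u(t)$ is an It\^o process in $\hh^4$. Hence $u$ is an It\^o process in $\hh^2$ satisfying \eqref{nls}. This justifies each use of It\^o's formula below, including those at grid points. Stochastic integrands are extended by zero from time $\zeta_4$ on.

Since the $g_k$ are real, the noise does not change the modulus. For fixed $x$ and a complex It\^o process $z$,
\begin{align}\label{cancel}
dz=\big(b-\tfrac12F_Q(x)z\big)dt-\bi\sum_kg_k(x)z\,d\beta_k
\quad\Longrightarrow\quad d|z|^2=2\Re[\bar zb]\,dt.
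\end{align}
Together with the symmetry of $\Delta$ and $\Delta_h$, this gives the conservation laws
\begin{align}\label{charge}
\|u(t)\|=\|u_0\|=:m,\qquad\|u^h(t)\|_h=\|u_0\|_h.
\end{align}
In particular the finite system \eqref{scheme}, whose coefficients are locally Lipschitz, has a unique global solution.

\subsection{Exponential integrability}

\begin{prop}\label{exp}
The random variable $A:=\sup_{t\in J}\|u(t)\|_\infty$ satisfies $\ee[e^{qA^2}]<\infty$ for every $q>0$.
\end{prop}

\textbf{Proof.}
The Hamiltonian part of the drift does not change $U$, because
\[
DU(u)\big(\bi\Delta u+\bi\lambda|u|^2u\big)=-\big\<\Delta u+\lambda|u|^2u,\ \bi(\Delta u+\lambda|u|^2u)\big\>=0.
\]
The $k$-th noise contributes to It\^o's formula the first derivative, and half the second derivative, at $\theta=0$ of
\[
U(e^{-\bi\theta g_k}u)=U(u)+\theta\<u_x,-\bi g_k'u\>+\tfrac12\theta^2\|g_k'u\|^2.
\]
Therefore
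\begin{align}\label{dU}
dU(u)=\frac12\sum_k\|g_k'u\|^2dt+\sum_k\<u_x,-\bi g_k'u\>\,d\beta_k.
\end{align}
By \eqref{gn} and \eqref{charge}, $\|u\|_{L^4}^4\le m^3\|u_x\|\le\|u_x\|^2+m^6/4$. For either sign of $\lambda$ we may thus define $Y\ge1$ by
\[
Y^2:=1+2m^6+4U(u)\ \ge\ 1+m^6+\|u_x\|^2.
\]
By \eqref{ini} and the Cauchy--Schwarz inequality, $\ee[e^{Y_0^2/8}]<\infty$, so $Y_0$ is sub-Gaussian.

Let $\kappa=\sum_k\|g_k'\|_\infty^2$. Since the square root is concave, \eqref{dU} gives
\[
dY\le\frac{\kappa m^2}Y\,dt+dM,\qquad dM:=\frac2Y\sum_k\<u_x,-\bi g_k'u\>\,d\beta_k,\quad M_0=0.
\]
Here $m^2\le Y$ and $[M]_T\le4\kappa Tm^2\le4\kappa TY_0^{2/3}$. As $Y_0$ is $\FFF_0$-measurable, \eqref{bern} shows that $\xi:=Y_0^{-1/3}\sup_{t\le T}|M_t|$ is sub-Gaussian. Using \eqref{gn} once more,
\[
A^2\le m\sup_{t\in J}Y_t\le Y_0^{1/3}\big(Y_0+\kappa T+Y_0^{1/3}\xi\big)\le C(Y_0+\xi)^{5/3}.
\]
The claim follows because $Y_0+\xi$ is sub-Gaussian and $5/3<2$.
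\qed

\subsection{A priori estimate in $\hh^4$}

\begin{prop}\label{h4}
Almost surely $\zeta_4>T$. There is a random variable $\Gamma$ with finite moments of every order such that
\[
\Lambda:=\sup_{t\le T}\|u(t)\|_{\hh^4}\le\Gamma\big(1+\|u_0\|_{\hh^4}\big).
\]
\end{prop}

\textbf{Proof.}
Let $Z=1+\|u\|_{\hh^4}^2=1+\|S(-t)u\|_{\hh^4}^2$. It\^o's formula gives, on $J$,
\[
dZ=\Big(2\<u,B(u)\>_{\hh^4}+\sum_k\|g_ku\|_{\hh^4}^2\Big)dt+2\sum_k\<u,-\bi g_ku\>_{\hh^4}\,d\beta_k.
\]
By \eqref{moser} and \eqref{mult}, the drift is at most $C(1+A^2)Z$, and the squares of the diffusion coefficients sum to at most $CZ^2$. Since the logarithm is concave,
\[
\log Z_t\le\log Z_0+CT(1+A^2)+\widetilde M_t,\qquad t\in J,
\]
where $\widetilde M$ is a continuous martingale with $\widetilde M_0=0$ and $[\widetilde M]_T\le C$. Thus $Z$ is bounded on $J$, which forces $\zeta_4>T$. The estimate holds with $\Gamma=\exp(CT(1+A^2)+\sup_{t\le T}|\widetilde M_t|)$, which has all moments by Proposition \ref{exp} and \eqref{bern}.
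\qed

\section{Strong convergence rate of the central difference scheme}\label{sec-rate}

Let $\epsilon^h=u-u^h$ denote the error at the grid points.

\begin{tm}\label{main}
Let $p\ge1$. Assume \eqref{reg}--\eqref{ini} and $u_0\in L^{2p}(\Omega;\hh^4)$. Then there is a constant $C=C(T,p,u_0,Q)$ such that, for every $N\ge1$,
\begin{align}\label{rate}
\Big(\ee\Big[\sup_{t\le T}\|u(t)-u^h(t)\|_h^p\Big]\Big)^{1/p}\le Ch^2.
\end{align}
\end{tm}

\textbf{Proof.}
By Taylor's formula, the consistency error $R^h=\Delta u-\Delta_hu$ equals
\[
R^h(x_l)=-\frac1{6h^2}\int_{-h}^h(h-|y|)^3u''''(x_l+y)\,dy.
\]
The Cauchy--Schwarz inequality gives $|R^h(x_l)|^2\le\frac{h^3}{18}\int_{x_{l-1}}^{x_{l+1}}|u''''|^2dx$, and so $\|R^h\|_h\le h^2\Lambda$.

Subtract \eqref{scheme} from \eqref{nls} and use the identity
\[
|a|^2a-|b|^2b=(|a|^2+|b|^2)(a-b)+ab\,\overline{(a-b)}.
\]
By \eqref{cancel} and the symmetry of $\Delta_h$, almost every path satisfies
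\begin{align*}
\frac d{dt}\|\epsilon^h\|_h^2
&=2\big\<\epsilon^h,\ \bi\lambda uu^h\overline{\epsilon^h}+\bi R^h\big\>_h\\
&\le\Big(1+2A\max_l|u^h(t,x_l)|\Big)\|\epsilon^h\|_h^2+h^4\Lambda^2.
\end{align*}
Fix such a path and recall that $\epsilon^h(0)=0$. Up to the first time at which $\|\epsilon^h\|_h=h^{1/2}$, \eqref{inv} gives $\max_l|u^h(t,x_l)|\le A+1$. Up to that time, Gronwall's inequality therefore yields
\begin{align}\label{boot}
\|\epsilon^h(t)\|_h\le Kh^2,\qquad K:=\sqrt T\,\Lambda\,e^{T(1+A)^2}.
\end{align}

If $Kh^2<h^{1/2}$, the continuous function $\|\epsilon^h\|_h$ cannot reach $h^{1/2}$, and \eqref{boot} holds on all of $[0,T]$. Otherwise $K^{4/3}h^2\ge1$, and \eqref{charge} and \eqref{inv} give
\[
\|\epsilon^h(t)\|_h\le\|u(t)\|_h+\|u_0\|_h\le2A\le2AK^{4/3}h^2.
\]
In both cases,
\[
\sup_{t\le T}\|\epsilon^h(t)\|_h\le\big(K+2AK^{4/3}\big)h^2
\le\widetilde\Gamma\big(1+\|u_0\|_{\hh^4}\big)^{4/3}h^2.
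\]
By Propositions \ref{exp} and \ref{h4}, the random variable $\widetilde\Gamma$ can be chosen independent of $h$ and with finite moments of every order. H\"older's inequality with exponents $3$ and $3/2$ now gives \eqref{rate}.
\qed

\begin{cor}\label{orig}
Under \eqref{bc}, Theorem 4.1, Corollary 4.1 and Theorem 4.2 of \cite{CHL17} hold as stated there.
\end{cor}

\textbf{Proof.}
Each of these results asserts \eqref{rate}, the first with $p=2$. Each assumes $\sum_k\|g_k\|_{\hh^5}^2<\infty$, which implies \eqref{reg}. The first two assume, among other things, that $u_0\in L^{2p}(\Omega;\hh^5)$ and that $\ee[e^{U(u_0)}]$ and $\ee[\exp(\frac12\|u_0\|^6+V)]$ are finite for a certain $V\ge0$. This implies \eqref{ini}. The third assumes that $u_0\in\hh^5$ is deterministic, and then \eqref{ini} is automatic. In each case Theorem \ref{main} applies.
\qed

\begin{rk}
The proof also shows that $\sup_hh^{-2}\sup_{t\le T}\|\epsilon^h(t)\|_h$ belongs to $L^p(\Omega)$. It makes no assumption on the discrete energy of $u_0$. The $g_k$ need not vanish at the boundary, so expansions in the functions $\cos k\pi x$ are allowed.
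\end{rk}

\section{Necessity of the boundary condition on the noise}\label{sec-nec}

If \eqref{bc} fails, the noise feeds the $n$-th sine mode with an amplitude of order $n^{-3}$, while the scheme gives the wrong phase to modes with $n$ of order $h^{-1/2}$. We turn this observation into a lower bound. In this section $u$ is the $\hh^1$-valued solution, and
\[
\mathcal E_h=\sup\{\|\epsilon^h(t)\|_h:\ t\le T,\ t<\zeta_1\}.
\]
Only small times matter, so we do not need global existence.

\begin{tm}\label{lower}
Assume \eqref{reg}, and let $u_0\in\hh^4$ be deterministic. Suppose that $g_j'u_0'$ is nonzero at an endpoint for some $j$. Then there is no $\gamma>5/4$ for which $h^{-\gamma}\mathcal E_h$ is bounded in probability as $h\to0$.
\end{tm}

\textbf{Proof.}
Write $X_h=O_\pp(a_h)$ if $X_h/a_h$ is bounded in probability as $h\to0$. Suppose that $\mathcal E_h=O_\pp(h^\gamma)$, where we may assume $5/4<\gamma\le2$. Choose $\eta>0$ with $5/4+9\eta/8<\gamma$, and put
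\[
\tau=h^\eta,\qquad\rho=\tau h^2,\qquad\sigma=\tau^{1/2}\rho^{5/8}=h^{5/4+9\eta/8}.
\]
Then $h^\gamma=o(\sigma)$. Fix $s\in(2,5/2)$ so close to $5/2$ that also $\tau\rho^{s/4}=o(\sigma)$.

Define $S_h(r)\phi_n=e^{-\bi r\mu_n^h}\phi_n$ for all $n\ge1$, where $\mu_n^h=2h^{-2}(1-\cos n\pi h)$, and let $D=S-S_h$. By Taylor's formula, $\theta_n=\mu_n-\mu_n^h$ satisfies $0\le\theta_n\le\mu_n^2h^2/12$ for all $n$, and $\theta_n\ge\mu_n^2h^2/24$ for $n\le N$. The operator $D(r)$ multiplies $\phi_n$ by a number of modulus $2|\sin(r\theta_n/2)|$. Hence
\begin{align}\label{D}
\|D(r)f\|\le2\rho^{a/4}\|f\|_{\hh^a},\qquad0\le r\le\tau,\quad0\le a\le4.
\end{align}
We obtain a contradiction from two bounds on the centered Gaussian vector
\[
G=\sum_k\int_0^\tau D(\tau-r)(g_ku_0)\,d\beta_k(r)\in L^2(0,1).
\]

\emph{Step 1: $\|G\|/\sigma\to0$ in probability.}
For predictable integrands with values in a Hilbert space, stopping and Doob's inequality give
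\[
\pp\Big(\sup_{t\le\tau}\Big\|\sum_k\int_0^t\Phi_k\,d\beta_k\Big\|>a\Big)
\le\frac b{a^2}+\pp\Big(\sum_k\int_0^\tau\|\Phi_k\|^2dr>b\Big).
\]
So an integrand that is $O_\pp(a_h)$ in Hilbert--Schmidt norm, uniformly on $[0,\tau]$, has a stochastic integral that is $O_\pp(\tau^{1/2}a_h)$. All bounds in this step are uniform on $[0,\tau]$.

Since $\zeta_s>0$ and $\tau\to0$, we may discard the event $\{\zeta_s\le\tau\}$, and $\|u\|_{\hh^s}=O_\pp(1)$. Also $\|S(r)u_0-u_0\|_{\hh^s}\le Cr^{1/2}\|u_0\|_{\hh^4}$. Thus \eqref{mild} and \eqref{mult} give
\begin{align}\label{hold}
\|u-u_0\|_{\hh^s}=O_\pp(\tau^{1/2}).
\end{align}

Let $I_h$ denote interpolation at the grid points by $\phi_1,\dots,\phi_N$, so that $\|I_hv\|=\|v\|_h$. For $f\in\hh^2$ and $n\le N$ we have $(I_hf-f)_n=\sum_{i\ge1}(f_{2i/h+n}-f_{2i/h-n})$. The Cauchy--Schwarz inequality then gives the standard bound $\|f-I_hf\|\le Ch^2\|f\|_{\hh^2}$. Hence, for every grid function $v$,
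\[
\|f-I_hv\|\le Ch^2\|f\|_{\hh^2}+\|f-v\|_h.
\]
By \eqref{inv} and our assumption, $\max_l|u^h(\cdot,x_l)|=O_\pp(1)$. It follows that
\begin{align}\label{close}
\|u-I_hu^h\|&+\|B(u)-I_hB(u^h)\|\notag\\
&+\Big(\sum_k\|g_ku-I_h(g_ku^h)\|^2\Big)^{1/2}=O_\pp(h^\gamma).
\end{align}
Since $\Delta_h\phi_n=-\mu_n^h\phi_n$, the scheme reads
\begin{align*}
I_hu^h(\tau)=S_h(\tau)I_hu_0&+\int_0^\tau S_h(\tau-r)I_hB(u^h)\,dr\\
&-\bi\sum_k\int_0^\tau S_h(\tau-r)I_h(g_ku^h)\,d\beta_k.
\end{align*}
Subtract this from \eqref{mild}. As $S_h$ is unitary, \eqref{close} yields
\[
\Big\|D(\tau)u_0+\int_0^\tau D(\tau-r)B(u)\,dr-\bi\sum_k\int_0^\tau D(\tau-r)(g_ku)\,d\beta_k\Big\|=O_\pp(h^\gamma).
\]
By \eqref{D}, the first term is $O(h^2)$ and the second is $O_\pp(\tau\rho^{s/4})$. By \eqref{D}, \eqref{mult} and \eqref{hold}, replacing $u$ by $u_0$ in the third term changes it by $O_\pp(\tau\rho^{s/4})$. Therefore $\|G\|=O_\pp(h^\gamma+\tau\rho^{s/4})$, which proves the claim.

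\emph{Step 2: $\pp(\|G\|\ge c\sigma)\ge1/12$ for small $h$.}
Let $f=g_ju_0\in H^4(0,1)\cap H^1_0(0,1)$. Three integrations by parts and the Riemann--Lebesgue lemma give
\[
f_n=-\frac{\sqrt2}{(n\pi)^3}\big(f''(0)-(-1)^nf''(1)+o(1)\big).
\]
At the endpoints $f''=2g_j'u_0'$, so $|f_n|\ge cn^{-3}$ for all large $n$ of one parity.

Put $L=\rho^{-1/4}$. Then $L\to\infty$, and $L=o(N)$ because $\eta<2$. For $L/4\le n\le L/2$ and $\tau/2\le r\le\tau$, the bounds on $\theta_n$ give $c\le r\theta_n\le\pi^4/192<1$. By It\^o's isometry,
\[
\ee\big[\|G\|^2\big]\ge\int_0^\tau\sum_n4\sin^2(r\theta_n/2)|f_n|^2\,dr\ge c\tau L^{-5}=c\sigma^2.
\]
A centered Gaussian vector satisfies $\ee[\|G\|^4]\le3(\ee[\|G\|^2])^2$. The Paley--Zygmund inequality now gives $\pp(\|G\|^2\ge\frac12\ee[\|G\|^2])\ge1/12$. This proves the claim, which contradicts Step 1.
\qed

\begin{cor}\label{iff}
Assume \eqref{reg} and let $p\ge1$. The estimate \eqref{rate} holds for all $u_0\in L^{2p}(\Omega;\hh^4)$ satisfying \eqref{ini} if and only if \eqref{bc} holds. If \eqref{bc} fails, then \eqref{rate} fails for $u_0=\sin\pi x$.
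\end{cor}

\textbf{Proof.}
Sufficiency is Theorem \ref{main}. The derivative of $\sin\pi x$ is nonzero at both endpoints, so if \eqref{bc} fails, Theorem \ref{lower} applies to this datum. Since \eqref{rate} would imply $\mathcal E_h=O_\pp(h^2)$, it cannot hold.
\qed

\begin{rk}
The data $u_0=g_1=\sin\pi x$, with $g_k=0$ for $k\ge2$, satisfy all the hypotheses printed in \cite[Theorems 4.1 and 4.2]{CHL17} and violate \eqref{bc}. Those theorems must therefore be read with \eqref{bc} added, as in Corollary \ref{orig}. We do not claim that the order $5/4$ is attained when \eqref{bc} fails.
\end{rk}

\end{document}
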